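\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\der}{\mathrm{D}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\rh}{R\mathcal{H}\mathit{om}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\title[The six operations on o-minimal sheaves]{The six operations on o-minimal sheaves by reduction to an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Edmundo and Prelli that o-minimal sheaves carry Grothendieck's six operations and satisfy the projection, base change, universal coefficient and K\"unneth formulas, as well as local and global Verdier duality. The geometric steps are reduced to the projection along an interval. The original hypotheses of local normality and of invariance of cohomology under elementary extensions are not needed, and the second becomes a corollary.
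\end{abstract}

\maketitle

\section{Introduction}

O-minimal structures (\cite{vdd}) give a common setting for piecewise linear, semi-algebraic and globally sub-analytic geometry. A definable space is often totally disconnected, so its sheaves are taken on the site of finite open definable covers or, equivalently, on its spectrum of types (\cite{ejp}). This spectrum is rarely Hausdorff and its formation does not commute with products. The classical theory of proper direct images therefore does not apply to it.

Extending semi-algebraic work of Delfs (\cite{D3}), Edmundo and Prelli (\cite{EP}) constructed the six operations in any o-minimal structure with definable Skolem functions. They work in a full subcategory $\bA$ of definable spaces subject to three conditions:
\begin{itemize}
\item[(A0)] $\bA$ is stable under products and locally closed definable subspaces;
\item[(A1)] open definable subsets of its objects are finite unions of definably normal open definable subsets;
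\item[(A2)] each object is a dense open subspace of a complete object.
\end{itemize}
For base change and its consequences they add a condition on the morphism:
\begin{itemize}
\item[(A3)] the cohomology with complete supports of its fibers, with coefficients in any sheaf, is unchanged by elementary extensions.
\end{itemize}
Verifying (A3) has been a separate task. It was done for real closed fields by triangulation (\cite{D3}). For expansions of ordered groups and for definably compact groups it was done in \cite{ep2}, building on the acyclic covers of \cite{bf}. These methods were later adapted to the tropical semi-group in \cite{cey}.

Our purpose is to give a simpler proof of the theorem of \cite{EP}, for the same functor $f_!$. We treat every continuous definable map $f:X\to Y$ of Hausdorff definable spaces which factors as a locally closed immersion $X\to K\times Y$, with $K$ complete, followed by the projection. By (A2) this includes all morphisms of $\bA$. For such maps we show that $Rf_!$ is compatible with composition, has cohomological dimension at most $\dim X$ and has a right adjoint, and we prove: (i) the derived projection formula (Theorem \ref{thm proj}); (ii) the derived base change formula (Theorem \ref{thm bc}); (iii) the universal coefficient formula (Theorem \ref{thm uc}); (iv) the K\"unneth formula (Theorem \ref{thm kun}); (v) local and global Verdier duality (Theorem \ref{thm vd}). The results hold for unbounded complexes over any commutative ring. We do not use (A1), and (A3) turns out to be a case of base change (Corollary \ref{cor inv}). To our knowledge it had not been proved in this generality.

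The proof in \cite{EP} goes through the definable normality of complete spaces (\cite{emp}), a normality theorem for products, the soft sheaves of \cite{ep1}, a relative fiber formula and a theory of $f$-soft sheaves. None of these is used here. We isolate instead two properties of the projection $K\times Y\to Y$: distinct closed points of a fiber have no common generalization, and the derived direct image commutes with base change. Both pass at once to products, closed subspaces and finite closed unions of the spaces $K$. It is then enough to check them when $K$ is an interval, where the fibers consist of $1$-types. From o-minimality we need only cell decomposition and the inequality $\dim(\overline D\setminus D)<\dim D$. The other quoted results are formal properties of proper maps and general facts on spectral spaces and derived categories.

Section \ref{sec prelim} contains the geometry. Section \ref{sec image} treats the proper direct image and proves (i)--(iv), and Section \ref{sec dual} proves (v). The extended summaries in Sections \ref{sec prelim} and \ref{sec image} say which ideas come from earlier work.

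\section{Preliminaries}\label{sec prelim}

Fix an o-minimal structure $\MM=(M,<,\ldots)$ with definable Skolem functions. Parameters are allowed in all definitions. Definable spaces are those of \cite[Chapter 10]{vdd} and, as in \cite[Section 3]{EP}, they are assumed to be Hausdorff. A \emph{morphism} is a continuous definable map. Sheaves are sheaves of modules over a commutative ring $A$.

The spectrum $\widetilde X$ of a definable space $X$ is the set of types on $X$, with the topology generated by the sets $\widetilde U$ for $U$ open and definable. It is a spectral space whose constructible subsets are the $\widetilde D$ with $D$ definable (\cite{ejp}). The assignment $D\mapsto\widetilde D$ respects Boolean operations, closures, images and inverse images. From now on we drop the tildes. Products and the words Hausdorff and proper refer to definable spaces, while points, fibers and sheaves refer to spectra.

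A point $x'$ is a \emph{specialization} of $x$, and $x$ is a \emph{generalization} of $x'$, if $x'\in\overline{\{x\}}$. Suppose this holds with $x\neq x'$. Among the definable sets of least dimension containing $x$, choose one, $D$, which omits $x'$. Then $x'$ lies in $\overline D\setminus D$, which has smaller dimension (\cite[Chapter 4, (1.8)]{vdd}). So the Krull dimension of $X$ is at most $\dim X$.

An elementary extension $\bS$ of $\MM$ is again o-minimal with definable Skolem functions, and restriction of types is a continuous map $r:X(\bS)\to X$. If $u$ is a tuple in such an extension, the values at $u$ of the $\MM$-definable functions form an elementary substructure $\MM\langle u\rangle$ of it. This is our only use of Skolem functions.

\subsection{Extended summary}
We want to compute the cohomology of a closed subset of a fiber of $K\times Y\to Y$ from its neighborhoods (Corollary \ref{cor taut}). In \cite{EP} the passage from fibers to neighborhoods is made by shrinking $Y$ to a normal space and proving that $K\times Y$ is then normal. We use a weaker, relative condition, which holds for every $Y$ and is stable under composition (Proposition \ref{prop complete}).

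Lemma \ref{lem taut} is a form of the tautness theorem of Delfs (\cite{D1}), proved with the retraction onto closed points used by Carral and Coste (\cite{cc}). The homeomorphism in Lemma \ref{lem fiber} goes back to \cite[Claim 4.5]{ejp} and was generalized by Berarducci; see \cite[Section 2]{EP}, where the extension of functions from a cell is also used. We include the proofs.

\subsection{Spectral spaces}
Here $P$ is any spectral space. A subset $C\subseteq P$ is \emph{pro-constructible} if it is an intersection of constructible sets. We write $\Gen(C)$ for the set of generalizations of points of $C$.

\begin{fact}\label{fact spec}
Let $C\subseteq P$ be pro-constructible and let $F$ be a sheaf on $P$.
\begin{enumerate}
\item The constructible topology on $P$ is compact. The subspace $C$ is spectral, so each of its points specializes to a closed point of $C$. The closure of $C$ consists of the specializations of its points, and $\Gen(C)$ is the intersection of the constructible open neighborhoods of $C$.
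\item $H^k(\Gen(C);F)\simeq\varinjlim_{U}H^k(U;F)$, with $U$ running through the open neighborhoods of $C$.
\item $H^k(P;\bullet)$ commutes with filtrant inductive limits.
\item If $P$ has Krull dimension at most $d$ and $Z\subseteq P$ is closed and constructible, then $H^k_Z(P;F)=0$ for $k>d$.
\end{enumerate}
\end{fact}

See \cite[Tags 08YF, 0A37, 01FF and 0A3G]{stacks} respectively. Part (4) is Scheiderer's theorem (\cite{S1}) in its version with supports. A closed set is a directed intersection of closed constructible sets, so compactness gives:
\begin{itemize}
\item[$(*)$] if a closed set lies in a constructible set $E$, then it lies in a closed constructible set contained in $E$.
\end{itemize}

\begin{lem}\label{lem taut}
Let $C\subseteq P$ be pro-constructible. Suppose that no two distinct closed points of $C$ have a common generalization in $P$. Then, for every sheaf $F$ on $P$, restriction induces isomorphisms
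$$\varinjlim_{U\supseteq C}H^k(U;F)\simeq H^k(C;F).$$
\end{lem}

\begin{proof}
Put $T=\Gen(C)$ and let $C_0$ be the subspace of closed points of $C$. Each $t\in T$ has exactly one specialization $\rho(t)\in C_0$. Hence $\rho(t)=\rho(t')$ whenever $t$ specializes to $t'\in T$. For $U\subseteq P$ open and constructible we have
$$\rho^{-1}(C_0\setminus U)=\Gen(C\setminus U),\qquad \rho^{-1}(C_0\cap U)\subseteq U.$$
The set $\Gen(C\setminus U)$ is pro-constructible and, by the equality, stable under specialization in $T$. So it is closed in $T$, and $\rho:T\to C_0$ is continuous. By the inclusion, the inverse images of the neighborhoods of a point $x\in C_0$ form a basis of neighborhoods of $x$ in $T$. Their traces on $C$ form one in $C$.

Therefore $R\rho_*(F|_T)$ and $R(\rho|_C)_*(F|_C)$ both have stalk $F_x$ at $x$, concentrated in degree $0$, and the restriction morphism between them is an isomorphism. Taking cohomology on $C_0$ gives $H^k(T;F)\simeq H^k(C;F)$. Now apply Fact \ref{fact spec} (2).
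\end{proof}

\subsection{Proper morphisms and segments}\label{subsec proper}
Here we recall the definitions of \cite{EP} and introduce the intervals that we need. A morphism is \emph{proper} if each of its base changes sends closed definable sets to closed sets. A space is \emph{complete} if its morphism to a point is proper.

The usual formal rules hold (see \cite[Proposition 3.7]{emp}). Closed immersions are proper. Properness is stable under composition and base change, and is local on the target. If $g\circ f$ is proper, then so are $f$ and the restriction of $g$ to the image of $f$. A finite union of definable subsets proper over $Y$ is proper over $Y$. In particular, complete subsets are closed and have complete images, and if $P\to Y$ is proper, then a definable subset of $P$ is proper over $Y$ exactly when it is closed.

A proper morphism $f$ is a closed map of spectra. Indeed, fibers are compact in the constructible topology, so $f(\bigcap Z_i)=\bigcap f(Z_i)$ for every downward directed family of closed constructible sets $Z_i$.

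By passing to charts and taking closures, one sees that $K$ is complete if and only if, for every $m$, closed definable subsets of $K\times M^m$ have closed projections to $M^m$. For each definable family of subsets this is a first-order statement. So completeness, like the Hausdorff property, passes from $K$ to $K(\bS)$.

\begin{defn}
A \emph{segment} is a convex complete definable subset of $M$.
\end{defn}

\begin{lem}\label{lem box}
Every complete definable set $D\subseteq M^n$ lies in the interior of $I^n$ for some segment $I$.
\end{lem}

\begin{proof}
We first check that $[a,b]$ is complete. Let $Z\subseteq[a,b]\times M^m$ be closed and definable, and let $v$ be a tuple from $M$ outside its projection. Consider the elements $t\in[a,b]$ such that $[a,t]\times B$ misses $Z$ for some open box $B$ around $v$. They form a definable set containing $a$, which has a supremum $s$. Since a neighborhood of $(s,v)$ misses $Z$, this set contains $s$ and $s=b$. So the projection of $Z$ is closed.

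Now let $E\subseteq M$ be the union of the coordinate projections of $D$. It is complete. Choose an interval $(a,b)$ containing its finitely many boundary points. Then $I=E\cup[a,b]$ is a segment whose interior contains $E$.
\end{proof}

\begin{nrmk}
We make no use of the comparison between completeness and definable compactness, and we allow unbounded segments. For instance $M$ is a segment when $\MM$ is an ordered vector space. One can exclude them by also testing properness on spaces with charts in $(M\cup\{\pm\infty\})^m$, in keeping with the use of intervals with infinite endpoints in \cite{emp}. The statements of this subsection hold for that notion with the same proofs, and we use nothing else about properness. So our results hold under either convention.
\end{nrmk}

\subsection{Fibers}
Here we describe the fibers of the projection along a segment, and then pass to arbitrary complete spaces.

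\begin{lem}\label{lem fiber}
Let $I$ be a segment, $p:I\times Y\to Y$ the projection and $u$ a realization of $y\in Y$. Then
$$\iota:I(\MM\langle u\rangle)\to p^{-1}(y),\qquad \tp(t/\MM\langle u\rangle)\mapsto\tp(t,u/\MM)$$
is a homeomorphism. Moreover, distinct closed points of $p^{-1}(y)$ have disjoint neighborhoods in $I\times Y$.
\end{lem}

\begin{proof}
The map $\iota$ is continuous. It is onto because every type in the fiber has a realization of the form $(t,u)$. It is injective because every element of $\MM\langle u\rangle$ is definable from $M$ and $u$.

Let $c=h(u)$ be such an element, with $h$ an $\MM$-definable function. In a chart of $Y$, choose a cell $E$ containing $y$ on which $h$ is continuous. Some coordinate projection $\pi$ maps $E$ homeomorphically onto an open cell (\cite[Chapter 3, (2.7) and (2.11)]{vdd}). Replacing $h$ by $h\circ(\pi|_E)^{-1}\circ\pi$, we may suppose that $h$ is continuous on an open definable neighborhood $V$ of $y$. The sets
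\begin{equation}\label{eq rays}
\{(t,v)\in I\times V:t<h(v)\},\qquad \{(t,v)\in I\times V:t>h(v)\}
\end{equation}
are open and disjoint, and their inverse images under $\iota$ are the rays $t<c$ and $t>c$. By o-minimality such rays generate the topology of $I(\MM\langle u\rangle)$. So $\iota$ is a homeomorphism.

Two distinct closed points $\xi,\eta$ of $I(\MM\langle u\rangle)$ differ in their position relative to some element $c$. If they lie strictly on opposite sides of $c$, the sets \eqref{eq rays} separate them. Otherwise, by symmetry, we may suppose that $\xi=c$ and that $\eta$ contains $t>c$. As $\eta$ does not specialize to $c$, it contains $t>c'$ for some $c'>c$. We then use $c'$ in place of $c$.
\end{proof}

\begin{prop}\label{prop complete}
Let $K$ be a complete definable space.
\begin{enumerate}
\item $K$ is a finite union of closed definable subsets, each isomorphic to a closed definable subset of a power of a segment.
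\item For every $Y$, distinct closed points of a fiber of $K\times Y\to Y$ have no common generalization in $K\times Y$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: (2) holds for $K=I^n$, with $I$ a segment.} We use induction on $n$, the case $n=0$ being trivial. Let $x_1,x_2$ be closed points of the fiber over $y$ which have a common generalization. The projection $q:I^n\times Y\to I^{n-1}\times Y$ is a closed map, so $q(x_1)$ and $q(x_2)$ are closed in the fiber over $y$. They have a common generalization, hence are equal by induction. Then $x_1,x_2$ are closed points of a single fiber of $q$, and $x_1=x_2$ by Lemma \ref{lem fiber}.

\emph{Step 2: charts of $K$ are locally closed.} Identify a chart $U\subseteq K$ with a subset of $M^n$, and let $\partial U=\overline U\setminus U$ be its frontier in $M^n$. Let $\Delta\subseteq K\times M^n$ be the diagonal copy of $U$. Since $M^n$ and $K$ are Hausdorff, $\Delta$ is closed in $U\times M^n$ and in $K\times U$. Thus
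$$\overline\Delta\setminus(U\times M^n)=\overline\Delta\setminus\Delta=\overline\Delta\setminus(K\times U).$$
The set on the left is closed. Since $K$ is complete, $\overline\Delta$ projects onto $\overline U$, so the set on the right projects onto $\partial U$. By completeness again, $\partial U$ is closed.

\emph{Step 3: proof of (1).} Let $x$ be a closed point of $K$ and $U$ a chart containing it. By $(*)$ there is a definable set $D$, closed in $K$ and hence complete, with $x\in D\subseteq U$. Take $I$ as in Lemma \ref{lem box}. Since $D$ is closed in $I^n$, the point $x$ is closed in $I^n$.

The set $B=\partial U\cap I^n$ is closed and omits $x$. Each of its points specializes to a closed point, so Step 1, with $Y$ a point, shows that $\Gen(x)$ and $\Gen(B)$ are disjoint in $I^n$. By compactness, $x$ and $B$ have disjoint constructible open neighborhoods $W$ and $W'$ in $I^n$. The set
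$$N=(U\cap I^n)\setminus W'=(\overline U\cap I^n)\setminus W'$$
is closed in $I^n$, hence complete, hence closed in $K$. It contains $U\cap W\cap\mathrm{int}(I^n)$, so it is a neighborhood of $x$ in $K$. As $x$ varies, the interiors of the sets $N$ cover the closed points of $K$, and therefore all of $K$. Finitely many of them suffice.

\emph{Step 4: proof of (2).} A common generalization of two points lies in $N\times Y$ for one of the sets $N$ in (1). Being closed, $N\times Y$ contains both points. It is also closed in some $I^n\times Y$, so Step 1 applies.
\end{proof}

\begin{cor}\label{cor taut}
Let $K$ be complete, $p:K\times Y\to Y$ the projection, $y\in Y$ and $F$ a sheaf on $K\times Y$. For every closed subset $C$ of $p^{-1}(y)$ we have $\varinjlim_{U\supseteq C}H^k(U;F)\simeq H^k(C;F)$, with $U$ open in $K\times Y$. In particular,
$$(R^kp_*F)_y\simeq H^k(p^{-1}(y);F).$$
\end{cor}

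\begin{proof}
The set $C$ is pro-constructible, and Lemma \ref{lem taut} applies to it by Proposition \ref{prop complete} (2). Since $p$ is closed, the sets $p^{-1}(V)$ with $V$ an open neighborhood of $y$ are cofinal among the neighborhoods of $p^{-1}(y)$.
\end{proof}

\section{Proper direct image}\label{sec image}

We write $\der(A_X)$ for the unbounded derived category of sheaves on $X$, and $\otimes$ for its derived tensor product. The adjoint pairs $(f^{-1},Rf_*)$ and $(\otimes,\rh)$ exist on all topological spaces (\cite{sp}), so it remains to study $Rf_!$ and $f^!$. For a locally closed set $Z$, we write $F_Z$ for the extension by zero of $F|_Z$. We quote two results of homological algebra.

\begin{fact}[{\cite[Tag 07K7]{stacks}, \cite[Proposition 14.3.4]{ks3}}]\label{fact unb}
Let $\Phi$ be a left exact functor between categories of sheaves, with $R^k\Phi=0$ for all large $k$. Then $R\Phi$ is computed on the unbounded derived category by any complex of $\Phi$-acyclic sheaves. If all the $R^k\Phi$ commute with direct sums, so does $R\Phi$.
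\end{fact}

\begin{fact}[{\cite[Theorems 2.1 and 4.1]{nee}}]\label{fact brown}
Let $\mathcal T$ be a triangulated category with direct sums. Let $\mathcal G$ be a set of objects such that the functors $\Ho(G,\bullet[k])$, for $G\in\mathcal G$ and $k\in\mathbb Z$, commute with direct sums and together detect zero objects. Then the only strictly full triangulated subcategory containing $\mathcal G$ and stable under direct sums is $\mathcal T$. Moreover, every triangulated functor on $\mathcal T$ which commutes with direct sums has a right adjoint.
\end{fact}

\begin{nrmk}\label{rmk gen}
Fact \ref{fact brown} applies to $\der(A_X)$ and the sheaves $A_U$ with $U$ open and constructible. Indeed, $\Ho(A_U,F[k])=H^k(U;F)$. These functors detect zero objects, and they commute with direct sums by Facts \ref{fact spec} and \ref{fact unb}. So a morphism between triangulated functors on $\der(A_X)$ which commute with direct sums is an isomorphism as soon as it is one on the $A_U$. By the exact sequence $0\to A_U\to A_X\to A_{X\setminus U}\to0$, we may test it instead on the $A_Z$ with $Z$ closed and constructible.
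\end{nrmk}

\subsection{Extended summary}
The treatment in \cite{EP} is modelled on soft sheaves on locally compact spaces. Ours is modelled on \'etale cohomology, where $Rf_!$ is defined as $Rp_*\circ j_!$ and proper base change is reduced to relative curves (\cite[Expos\'es XII and XVII]{sga}). For base change on real spectra see \cite{D3} and \cite{S2}. Since we keep the functor $f_!$ of \cite{EP}, we must show that $Rp_*\circ j_!$ is its derived functor. This follows from Corollary \ref{cor taut}. The reduction of base change to constant sheaves on closed sets resembles the one used for invariance in \cite{D3} and \cite{ep2}. We make it in relative dimension one, where no triangulation or acyclic cover has to be constructed.

\subsection{Proper direct image}
Here $f:X\to Y$ is an arbitrary morphism. The following definition is that of \cite{EP}, where a different symbol is used.

\begin{defn}
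For a sheaf $F$ on $X$, the subsheaf $f_!F$ of $f_*F$ is given on constructible open sets $V\subseteq Y$ by
$$\Gamma(V;f_!F)=\varinjlim_Z\Gamma_Z(f^{-1}(V);F),$$
the limit being over the closed constructible $Z\subseteq f^{-1}(V)$ which are proper over $V$. When $Y$ is a point we write $\Gamma_c(X;F)$, with derived functors $H^k_c(X;F)$.
\end{defn}

To check the gluing axiom, let $V=\bigcup V_i$ be a finite cover and let a section have such supports $Z_i$ over the $V_i$. Applying $(*)$ to its support and to $\bigcap_i(Z_i\cup f^{-1}(V\setminus V_i))$ gives a set $Z$ which is proper over each $V_i$, hence over $V$. Note that $f_!=f_*$ when $f$ is proper.

\begin{lem}\label{lem comp}
For morphisms $f:X\to Y$ and $g:Y\to W$ we have $(g\circ f)_!=g_!\circ f_!$.
\end{lem}

\begin{proof}
A section of $g_!f_!F$ over $V$ is a section of $F$ supported in some $Z\cap f^{-1}(Z')$, with $Z$ proper over $g^{-1}(V)$ and $Z'$ proper over $V$. Such an intersection is proper over $V$. Conversely, if $Z$ is proper over $V$, then it is proper over $g^{-1}(V)$, and $Z'=f(Z)$ is proper over $V$.
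\end{proof}

\begin{prop}\label{prop dim}
The functors $R^kf_!$ commute with filtrant inductive limits and vanish for $k>\dim X$. Hence $Rf_!:\der(A_X)\to\der(A_Y)$ commutes with direct sums and preserves $\der^+$ and $\der^b$.
\end{prop}

\begin{proof}
Applying the definition to an injective resolution gives
$$(R^kf_!F)_y\simeq\varinjlim_{V\ni y}\ \varinjlim_Z H^k_Z(f^{-1}(V);F).$$
Each term vanishes for $k>\dim X$ by Fact \ref{fact spec} (4). Each term commutes with filtrant limits by Fact \ref{fact spec} (3), applied to $f^{-1}(V)$ and $f^{-1}(V)\setminus Z$, and the long exact sequence of cohomology with supports. The rest follows from Fact \ref{fact unb}.
\end{proof}

\subsection{Derived proper direct image}
Here we compute $Rf_!$ from a factorization of $f$.

\begin{defn}\label{defn emb}
A morphism $f:X\to Y$ is \emph{embeddable} if it can be written as
$$X\xrightarrow{\ j\ }K\times Y\xrightarrow{\ p\ }Y,$$
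where $K$ is complete, $p$ is the projection and $j$ is an isomorphism onto a locally closed definable subset.
\end{defn}

Embeddable morphisms are stable under base change and elementary extensions. If $X$ is a locally closed definable subspace of a complete space, then the graph shows that every morphism with source $X$ is embeddable. \emph{In particular, all morphisms of a category satisfying {\rm(A2)} are embeddable.}

\begin{prop}\label{prop fact}
Let $f=p\circ j$ be as in Definition \ref{defn emb}. Then $j_!$ is the extension by zero, and $Rf_!\simeq Rp_*\circ j_!$ on $\der(A_X)$.
\end{prop}

\begin{proof}
Regard $X$ as a subset of $K\times Y$. A section of the extension by zero of $F$ over a constructible open set $U$ is a section of $F$ over $U\cap X$ whose support is closed in $U$. By $(*)$, these are the sections supported in a constructible subset of $U\cap X$ which is closed in $U$, that is, proper over $U$. This proves the first assertion. So $j_!$ is exact, and $f_!=p_*\circ j_!$ by Lemma \ref{lem comp}.

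Every complex is quasi-isomorphic to a complex of injective sheaves. By Fact \ref{fact unb} it therefore suffices to show that $j_!J$ is $p_*$-acyclic when $J$ is injective. The sheaf $G=j_*J$ is flabby and vanishes outside $\overline X$. With the closed set $B=\overline X\setminus X$ we get an exact sequence
$$0\to j_!J\to G\to G_B\to0.$$
Let $C$ be a fiber of $p$. By Corollary \ref{cor taut} and flabbiness, $G$ has no higher cohomology on $C$ or on $C\cap B$, and every section over $C\cap B$ extends to $K\times Y$. The long exact sequence on $C$ gives $H^k(C;j_!J)=0$ for $k>0$. By Corollary \ref{cor taut} again, $R^kp_*j_!J=0$ for $k>0$.
\end{proof}

\begin{thm}\label{thm comp}
If $f:X\to Y$ and $g:Y\to W$ are embeddable, then so is $g\circ f$, and $R(g\circ f)_!\simeq Rg_!\circ Rf_!$.
\end{thm}

\begin{proof}
Choose immersions $X\to K\times Y$ and $i:Y\to L\times W$ as in Definition \ref{defn emb}. They give a locally closed immersion $l:X\to K\times L\times W$. Let $p:K\times L\times W\to L\times W$ and $q:L\times W\to W$ be the projections, so that $i\circ f=p\circ l$ and $g\circ f=(q\circ p)\circ l$. As $i_!$ is exact, Lemma \ref{lem comp} gives $i_!Rf_!\simeq R(i\circ f)_!$. Three applications of Proposition \ref{prop fact} now give
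\[Rg_!Rf_!\simeq Rq_*R(i\circ f)_!\simeq Rq_*Rp_*l_!\simeq R(g\circ f)_!.\qedhere\]
\end{proof}

\subsection{Projection and base change formulas}
Here we prove both formulas directly in the derived category. Taking $H^0$ gives the versions for sheaves, with $G$ flat in the first one.

\begin{thm}[Derived projection formula]\label{thm proj}
Suppose that $f:X\to Y$ is embeddable or that $Y$ is a point. Then, naturally in $F\in\der(A_X)$ and $G\in\der(A_Y)$,
$$Rf_!F\otimes G\simeq Rf_!(F\otimes f^{-1}G).$$
\end{thm}

\begin{proof}
Let $f=p\circ j$ be embeddable. The formula for $j_!$ is clear on stalks. By Proposition \ref{prop fact} it remains to show that the canonical morphism
$$Rp_*F\otimes G\to Rp_*(F\otimes p^{-1}G)$$
is an isomorphism for $F\in\der(A_{K\times Y})$. Both sides commute with direct sums in each variable, by Proposition \ref{prop dim}. By Remark \ref{rmk gen} we may take $F=A_U$ and $G=A_V$ with $U$ and $V$ open. Over $V$ the morphism is the identity. At a point $y\notin V$ the left side has stalk zero. So does the right side, by Corollary \ref{cor taut}, because $p^{-1}G$ vanishes on $p^{-1}(y)$.

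Now let $Y$ be a point. Represent $F$ by a complex $J$ of injective sheaves and $G$ by a K-projective complex $L$ of free modules. The terms of $J\otimes f^{-1}L$ are direct sums of terms of $J$. By Proposition \ref{prop dim} they are $f_!$-acyclic, and $f_!J\otimes L\simeq f_!(J\otimes f^{-1}L)$.
\end{proof}

Base change needs just one computation, which is done as for real intervals (compare \cite[Section 2.7]{ks1}).

\begin{lem}\label{lem int}
If $E\subseteq M$ is non-empty, convex and definable, then $H^0(E;A)=A$ and $H^k(E;A)=0$ for $k>0$.
\end{lem}

\begin{proof}
The first assertion holds because $E$ is definably connected. A class $\xi$ of degree $k>0$ vanishes on each member of some finite open definable cover of $E$. The members have finitely many boundary points in $E$. Cut $E$ at one element between each two consecutive boundary points. This gives closed convex pieces $E_1,\ldots,E_m$, with $E_i\cap E_{i+1}=\{t_i\}$, each containing at most one boundary point. A member of the cover containing that point (or any element of $E_i$, if there is none) contains all of $E_i$. So $\xi$ vanishes on every $E_i$. In the exact sequence
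$$0\to A_E\to\bigoplus_{i\leq m}A_{E_i}\to\bigoplus_{i<m}A_{\{t_i\}}\to0,$$
the map $A^m\to A^{m-1}$ on global sections is onto, and the last sheaf has no higher cohomology. Hence $H^k(E;A)\to\bigoplus_iH^k(E_i;A)$ is injective and $\xi=0$.
\end{proof}

We allow the base and the model to change at the same time. Let $\bS$ be an elementary extension of $\MM$ and let $Y'\to Y(\bS)$ be a morphism defined in $\bS$. Given $f:X\to Y$, put $X'=X(\bS)\times_{Y(\bS)}Y'$. Composing with the restriction maps $r$ gives a commutative square of spectra
\begin{equation}\label{eq square}
\vcenter{\xymatrix{X'\ar[r]^{f'}\ar[d]_{g'}&Y'\ar[d]^g\\ X\ar[r]^f&Y.}}
\end{equation}
For $\bS=\MM$ these are the cartesian squares of definable spaces.

\begin{thm}[Derived base change formula]\label{thm bc}
If $f$ is embeddable in \eqref{eq square}, then, naturally in $F\in\der(A_X)$,
$$g^{-1}Rf_!F\simeq Rf'_!\,g'^{-1}F.$$
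\end{thm}

\begin{proof}
A factorization of $f$ through $K\times Y$ induces one of $f'$ through $K(\bS)\times Y'$, in which $X'$ is the inverse image of $X$. Extension by zero commutes with inverse images. So, by Proposition \ref{prop fact} in $\MM$ and in $\bS$, we may suppose that $f$ is the projection $p:K\times Y\to Y$. Call a complete space $K$ \emph{good} if the canonical morphism
\begin{equation}\label{eq bc}
g^{-1}Rp_*F\to Rp'_*\,g'^{-1}F
\end{equation}
is an isomorphism for all $Y$, $g$ and $F$. By Proposition \ref{prop complete} (1), the following three steps show that every $K$ is good.

\emph{Step 1: a segment $I$ is good.} Both sides of \eqref{eq bc} commute with direct sums. By Remark \ref{rmk gen} we may take $F=A_Z$ with $Z\subseteq I\times Y$ closed and constructible. Let $u'$ realize a point $y'\in Y'$, and let $u$ be its image. Then $u$ realizes $g(y')$, and $\bS\langle u'\rangle$ is an elementary extension of $\MM\langle u\rangle$. Let $Z_u$ be the set defined by the condition $(t,u)\in Z$. By Corollary \ref{cor taut} and Lemma \ref{lem fiber}, the map induced by \eqref{eq bc} on the $k$-th cohomology stalks at $y'$ is the pull-back
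$$H^k(Z_u(\MM\langle u\rangle);A)\to H^k(Z_u(\bS\langle u'\rangle);A).$$
By o-minimality $Z_u$ is a disjoint union of finitely many non-empty closed convex definable sets, say $m$ of them. The same formulas give such a decomposition in the larger model. By Lemma \ref{lem int} in the two models, the map is the identity of $A^m$ for $k=0$, and both sides vanish for $k>0$.

\emph{Step 2: products of good spaces are good.} The projection along $K_1\times K_2$ is the composite $K_1\times(K_2\times Y)\to K_2\times Y\to Y$. Its square \eqref{eq square} is obtained by pasting a square of the same kind for $K_1$, with base $K_2\times Y$, to the square for $K_2$. The morphism \eqref{eq bc} is the composite of the morphisms induced by these two squares.

\emph{Step 3: closed subspaces and finite closed unions of good spaces are good.} Let $K_1\subseteq K$ be closed and definable, and let $i:K_1\times Y\to K\times Y$ be the inclusion. The functor $i_*$ is exact and commutes with inverse images. So \eqref{eq bc} for $K_1$ and $F$ is identified with \eqref{eq bc} for $K$ and $i_*F$. This proves the assertion on subspaces. If $K=K_1\cup K_2$ with $K_1$ and $K_2$ closed and good, consider the distinguished triangle
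$$F_{(K\setminus K_1)\times Y}\to F\to F_{K_1\times Y}\xrightarrow{+1}.$$
Its outer terms are direct images from $K_2\times Y$ and $K_1\times Y$. Hence \eqref{eq bc} is an isomorphism for them, and therefore for $F$.
\end{proof}

\begin{cor}[Fiber formula and invariance]\label{cor inv}
Let $f:X\to Y$ be embeddable and let $u$ realize $y\in Y$ in an elementary extension $\bS$. Then, for $F\in\der(A_X)$,
$$(Rf_!F)_y\simeq R\Gamma_c((f^{\bS})^{-1}(u);r^{-1}F).$$
In particular, $f$ satisfies {\rm(A3)}.
\end{cor}

\begin{proof}
Take $Y'=\{u\}$ in Theorem \ref{thm bc}. For (A3), take $u$ with coordinates in $M$ and note that the left side does not depend on $\bS$.
\end{proof}

For $\bS=\MM\langle u\rangle$ and in degree $0$ this is the fiber formula of \cite{EP}, where complete supports on $f^{-1}(y)$ are defined by transport from $(f^{\bS})^{-1}(u)$.

\subsection{Universal coefficients and K\"unneth formulas}
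Here we draw the two usual consequences.

\begin{thm}[Universal coefficient formula]\label{thm uc}
For every definable space $X$ and every flat $A$-module $N$ we have $H^k_c(X;N_X)\simeq H^k_c(X;A_X)\otimes N$.
\end{thm}

\begin{proof}
Theorem \ref{thm proj}, with $Y$ a point, gives $R\Gamma_c(X;N_X)\simeq R\Gamma_c(X;A_X)\otimes N$. Tensoring with $N$ commutes with cohomology.
\end{proof}

\begin{thm}[K\"unneth formula]\label{thm kun}
Consider \eqref{eq square} with $\bS=\MM$ and with $f$ and $g$ embeddable, and put $\delta=g\circ f'$. Then, naturally in $F\in\der(A_X)$ and $G\in\der(A_{Y'})$,
$$R\delta_!(g'^{-1}F\otimes f'^{-1}G)\simeq Rf_!F\otimes Rg_!G.$$
In particular, if $A$ is a field and $X$ and $Y'$ are locally closed definable subspaces of complete spaces, then $H^k_c(X\times Y';A)\simeq\bigoplus_{a+b=k}H^a_c(X;A)\otimes H^b_c(Y';A)$.
\end{thm}

\begin{proof}
By Theorems \ref{thm comp}, \ref{thm proj} and \ref{thm bc}, the left side is isomorphic to
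$$Rg_!(Rf'_!g'^{-1}F\otimes G)\simeq Rg_!(g^{-1}Rf_!F\otimes G)\simeq Rf_!F\otimes Rg_!G.$$
For the last assertion let $Y$ be a point and take cohomology.
\end{proof}

\section{Poincar\'e-Verdier duality}\label{sec dual}

What remains is formal. As in \cite{EP}, the functor $f^!$ comes from Brown representability, a method due to Neeman (\cite{nee}).

\begin{thm}\label{thm adj}
For every morphism $f:X\to Y$, the functor $Rf_!$ has a right adjoint $f^!:\der(A_Y)\to\der(A_X)$. It sends $\der^+(A_Y)$ to $\der^+(A_X)$.
\end{thm}

\begin{proof}
The adjoint exists by Proposition \ref{prop dim}, Fact \ref{fact brown} and Remark \ref{rmk gen}. Let $G$ be concentrated in degrees $\geq0$ and let $U\subseteq X$ be open. Since $Rf_!A_U$ is concentrated in degrees $\leq\dim X$, we have $H^k(U;f^!G)\simeq\Ho(Rf_!A_U,G[k])=0$ for $k<-\dim X$. So $f^!G$ is concentrated in degrees $\geq-\dim X$.
\end{proof}

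\begin{prop}
Let $f:X\to Y$ be embeddable. There are natural isomorphisms:
\begin{enumerate}
\item $(g\circ f)^!\simeq f^!\circ g^!$ for $g:Y\to W$ embeddable;
\item $f^!\rh(G,H)\simeq\rh(f^{-1}G,f^!H)$ for $G,H\in\der(A_Y)$;
\item $f^!\circ Rg_*\simeq Rg'_*\circ f'^!$ for every square \eqref{eq square}.
\end{enumerate}
When $Y$ is a point, {\rm(2)} holds for every $X$.
\end{prop}

\begin{proof}
Pass to right adjoints in Theorem \ref{thm comp}, in Theorem \ref{thm proj} with $G$ fixed, and in Theorem \ref{thm bc}.
\end{proof}

\begin{thm}[Local and global Verdier duality]\label{thm vd}
Suppose that $f:X\to Y$ is embeddable or that $Y$ is a point. Then, naturally in $F\in\der(A_X)$ and $G\in\der(A_Y)$,
$$Rf_*\rh(F,f^!G)\simeq\rh(Rf_!F,G),\qquad R\Ho(F,f^!G)\simeq R\Ho(Rf_!F,G).$$
\end{thm}

\begin{proof}
For $H\in\der(A_Y)$, the adjunctions and Theorem \ref{thm proj} give
\begin{align*}
\Ho(H,Rf_*\rh(F,f^!G))&\simeq\Ho(F\otimes f^{-1}H,f^!G)\\
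&\simeq\Ho(Rf_!F\otimes H,G)\\
&\simeq\Ho(H,\rh(Rf_!F,G)).
\end{align*}
Yoneda's lemma gives the local formula, and $R\Gamma(Y;\bullet)$ turns it into the global one.
\end{proof}

\begin{cor}[Absolute Poincar\'e duality]
Let $X$ be a definable space and let $a_X$ be its morphism to a point. Then, naturally in $F\in\der(A_X)$,
$$R\Ho(F,a_X^!A)\simeq R\Ho(R\Gamma_c(X;F),A).$$
\end{cor}

This corollary and Theorem \ref{thm uc} need no normality hypothesis on the family of complete supports. The applications to orientation sheaves in \cite[Section 4.2]{EP} are deduced there from this duality together with \cite{ep1}, and we do not repeat them.

\end{document}
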